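\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{dfn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bO}{\mathbb{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\link}{\rightsquigarrow}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Hom}{Hom}
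\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GK}{GKdim}

\begin{document}
\title{The cliques of a semisimple enveloping algebra.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The prime spectrum of a noetherian ring carries a graph of links, whose connected components are called cliques. We determine all cliques in the enveloping algebra of an arbitrary complex semisimple Lie algebra. For primitive ideals the answer is given by products of Duflo involutions in the Hecke algebra, and the other prime ideals are reduced to this case by a change of base field. For a regular central character we also find all links between distinct ideals: they are the edges of the Kazhdan-Lusztig graph inside a two-sided cell. It follows that two incomparable primitive ideals with regular central character annihilate the ends of a non-split extension of simple modules if and only if they do so for highest weight modules.

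The cliques coincide with the two-sided cells for regular central characters and for all central characters in type $A$, but not in general. We also classify the cliques of integral primitive ideals for $\fgl(m|n)$. They are determined by the central character and the associated variety, and are infinite precisely in the atypical case.
\end{abstract}

\section{Introduction.}

Let $\fg$ be a complex semisimple Lie algebra. As an ordered set, the prime spectrum of $U(\fg)$ has been understood for a long time. The primitive ideals with a given central character correspond to left cells, by the work of Duflo, Jantzen, Joseph and Vogan (see \cite{Ja}), and the remaining primes were described by Soergel in \cite{So2}. The spectrum of a noncommutative noetherian ring has a second basic structure. There is a {\it link} $P\link Q$ between two primes if $(P\cap Q)/PQ$ has a non-zero factor bimodule which is torsion-free on the left modulo $P$ and on the right modulo $Q$. The connected components of the resulting graph are the {\it cliques}. Links obstruct Ore localisation and govern extensions between modules with different annihilators, see \cite{Jat, GW, BW}.

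For solvable Lie algebras the cliques are well understood, see \cite{Br, BW}. The theory used there rests on the second layer condition, which fails for semisimple Lie algebras. In the semisimple case it is known that linked primes have the same intersection with the centre and the same Gelfand-Kirillov dimension. Hence cliques are finite, with at most as many elements as the Weyl group, see \cite[Sections 2 and 5]{Le2}. For superalgebras even this is false, as Musson's study of $\fsl(2|1)$ in \cite{Mu2} shows, and Letzter obtained bounds on the number of primes linked to a given one in \cite{Le2}. To our knowledge, no description of the cliques or the links has been given in arbitrary rank.

The {\it inclusions} between primitive ideals can be read off from the $\Ext^1$-quiver of category $\cO$, both for Lie algebras and for $\fgl(m|n)$, see \cite{CM, Co}. Links are more delicate. We show in Section \ref{secext} that they correspond to extensions in a quotient of $\cO$, in which the modules of smaller Gelfand-Kirillov dimension are set to zero. A path through such modules may become a new arrow in the quotient, and this does happen already for $\fsl(4)$.

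Our first main result, Theorem \ref{thmclique}, classifies the cliques of primitive ideals for every central character, including the singular and non-integral ones. Call two left cells in a two-sided cell $\bc$ adjacent if the product of the Kazhdan-Lusztig basis elements of their Duflo involutions has a non-zero component in $\bc$. The cliques are the connected components for adjacency, among the left cells which occur at the given central character. Theorem \ref{thmprime} extends the classification to all prime ideals. One might expect the cliques simply to be the two-sided cells. We prove this for regular central characters and in type $A$, and disprove it in types $B_3$ and $C_3$.

The second main result, Theorem \ref{thmlink}, states that for a regular central character no new arrows between distinct primitive ideals appear. The links are therefore given by the Kazhdan-Lusztig $\mu$-function. The proof combines Koszul duality with Lusztig's bound on the degrees of structure constants. As an application we obtain, in Corollary \ref{corduflo}, a version of Duflo's theorem for extensions between arbitrary simple modules.

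In Section \ref{secA} we treat $\fgl(m|n)$, with $\fgl(m)$ as a special case. Here the clique of an integral primitive ideal consists of all those with the same central character and associated variety.

Two finer questions are left open. We do not decide which primes are linked to themselves, which has no effect on cliques. For singular central characters we describe the individual links only in terms of the quotient category, and not combinatorially.

\section{Preliminaries.}\label{secprel}

\subsection{Dimension and links.}
In this subsection and in Section \ref{secext}, $\fg$ is a complex reductive Lie algebra or $\fgl(m|n)$ with its distinguished Borel subalgebra. We write $\fg_0$ for the even part, $U=U(\fg)$ and $Z$ for the centre of $U$. Let $\cO$ be the category of $U$-modules whose restriction to $\fg_0$ is in the BGG category. We can ignore parity, since for $\fgl(m|n)$ all ideals and all modules in $\cO$ are graded by means of a central element of $\fg_0$.

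Every primitive ideal is the annihilator of a simple highest weight module $L(\nu)\in\cO$, by Duflo's theorem and \cite{Mu1}. The Chevalley anti-automorphism of $U$ gives a duality on $\cO$ which fixes the simple modules, so it fixes every primitive ideal.

For a module $M$ we put $\delta(M)=\GK (U/\ann M)$. A bimodule is called {\it finite} if it is finitely generated on both sides. We use the following standard facts, see \cite[Chapters 5 and 6]{KrL}.
\begin{itemize}
\item[(G1)] Gelfand-Kirillov dimension is exact on finitely generated $U$-modules, and hence $\delta$ is exact. For a prime $P$, a finitely generated $U/P$-module is torsion if and only if its dimension is less than that of $U/P$. In particular, comparable primes with $\delta(U/P)=\delta(U/Q)$ are equal.
\item[(G2)] For a finite bimodule $B$, the dimensions of $B$ on the two sides, and those of $U$ modulo the two annihilators, are all equal to $\delta(B)$.
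\end{itemize}
Since $B\otimes_UM=(B/BK)\otimes_U M$ for $K=\ann M$, we find from (G2) that
\begin{equation}\label{eqtensor}
\delta(B\otimes_U M)\le\min(\delta(B),\delta(M)).
\end{equation}
If $B$ is a subquotient of the bimodule $U$, then $B\otimes_UM$ is a $\fg_0$-quotient of $E\otimes M$ for a finite dimensional $\fg_0$-submodule $E$ of $B$ under the adjoint action. So $B\otimes_U-$ preserves $\cO$.

For primes $P,Q$ we write $P\link Q$ if there is an ideal $A$ with $PQ\subseteq A\subsetneq P\cap Q$, such that $(P\cap Q)/A$ is torsion-free as a left $U/P$-module and as a right $U/Q$-module. A central element acts in the same way on both sides of this bimodule, so $P\link Q$ implies $P\cap Z=Q\cap Z$.

\begin{lemma}\label{lemGK}
We have $P\link Q$ if and only if $\delta((P\cap Q)/PQ)=\delta(U/P)=\delta(U/Q)$.
\end{lemma}
\begin{proof}
Necessity is clear from (G1) and (G2). Conversely, let $D$ be the common value. The largest left submodule of $(P\cap Q)/PQ$ of dimension less than $D$ is a sub-bimodule, and the same holds on the right. By (G2) these two sub-bimodules coincide. The quotient is non-zero, and torsion-free on both sides by (G1).
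\end{proof}

\subsection{Cells and primitive ideals.}\label{seccells}
Now let $\fg$ be reductive, with root system $\Delta$. Fix a weight $\lambda$ which is dominant, meaning that $\langle\lambda+\rho,\alpha^\vee\rangle\notin\Z_{<0}$ for all positive roots $\alpha$. Every central character is of the form $\chi_\lambda$ for such a $\lambda$. We write $(W,S)$ for the {\it integral} Weyl group of $\lambda$ and $w_0$ for its longest element. The stabiliser of $\lambda$ under the dot action is generated by a subset $J\subseteq S$, and has longest element $w_J$.

Let $\{C_x\}$ be the Kazhdan-Lusztig basis of the Hecke algebra of $W$ with positive structure constants, $C_xC_y=\sum_z h_{x,y,z}C_z$. We use the preorders $\le_L,\le_R$ and the function $\ba$ of \cite{Lu}, so $w_0$ is minimal. The right descent set $\cR(x)$ is constant on left cells. We take the function $\mu(x,y)$ to be symmetric in $x$ and $y$. The following can be found in \cite[Chapters 8, 11 and 13--15]{Lu}.
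\begin{itemize}
\item[(K1)] The polynomial $h_{x,y,z}\in\Z_{\ge0}[v,v^{-1}]$ is invariant under $v\mapsto v^{-1}$ and equals $h_{y^{-1},x^{-1},z^{-1}}$. If it is non-zero, then $z\le_Rx$ and $z\le_Ly$. If $z\le_Ly$, then $\ba(z)\ge \ba(y)$, with equality only when $z\sim_Ly$. The same holds for $\le_R$. Multiplication by $w_0$ on either side reverses both preorders.
\item[(K2)] We have $\deg h_{x,y,z}\le\ba(z)$, with equality only if $x\sim_Ly^{-1}$. Every left cell $\Gamma$ contains a unique Duflo involution $d$, and $\deg h_{x,d,x}=\ba(x)$ for $x\in\Gamma$.
\end{itemize}

Choose a regular dominant $\lambda'$ which differs from $\lambda$ by an integral weight, and put $L_x=L(x\cdot\lambda')$ for $x\in W$. The simple modules in the block $\cO_\lambda$ are the $L(x\cdot\lambda)$ with $J\subseteq\cR(x)$. We call a left cell $\Gamma$ {\it admissible} if $J\subseteq\cR(\Gamma)$. For the next two facts see \cite[Chapters 4--7, 10 and 16]{Ja}, \cite{BG} and \cite[Proposition 3.8]{BX}.
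\begin{itemize}
\item[(K3)] For $\Gamma$ admissible, the ideal $I_\Gamma=\ann L(x\cdot\lambda)$ does not depend on $x\in\Gamma$. This gives a bijection from the admissible left cells to the primitive ideals with central character $\chi_\lambda$. For any $x\in W$ we have $\delta(L_x)=|\Delta|-2\ba(w_0x)$, and this equals $\delta(L(x\cdot\lambda))$ if $J\subseteq\cR(x)$.
\item[(K4)] The indecomposable projective functors $\theta_w$ on $\cO_{\lambda'}$ are exact, and $\theta_w$ is biadjoint to $\theta_{w^{-1}}$. The functor $\theta_w$ sends the dominant Verma module to the projective cover of $L_w$, and $\theta_y\theta_x\cong\bigoplus_z\theta_z^{\oplus h_{x,y,z}(1)}$. Translation to the wall $T:\cO_{\lambda'}\to\cO_\lambda$ has a biadjoint $T'$ with $T'T\cong\theta_{w_J}$. We have $TL_x=L(x\cdot\lambda)$ if $J\subseteq\cR(x)$, and $TL_x=0$ otherwise.
\end{itemize}
By (K4) and adjunction,
\begin{equation}\label{eqmult}
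[\theta_wL_x:L_y]=h_{y,w^{-1},x}(1).
\end{equation}
By (K1) and (K3), we have $\delta(L_x)=\delta(L_{x^{-1}})$, and
\begin{equation}\label{eqcomp}
x\le_Ly\ \mbox{ and }\ \delta(L_x)=\delta(L_y)\quad\Rightarrow\quad x\sim_Ly,
\end{equation}
with the same implication for $\le_R$.

\section{Links and extensions in category $\cO$.}\label{secext}

In this section we express links in terms of highest weight modules. Fix an integer $D$. A module $M$ is {\it small} if $\delta(M)<D$, and a simple module is {\it large} if $\delta(M)=D$. Let $\cC=\cC_D$ be the Serre quotient of $\{M\in\cO\,|\,\delta(M)\le D\}$ by the small modules. Its objects have finite length, and its simple objects are the large simple modules.

The following proposition is an analogue for $\cC$ of Jategaonkar's Main Lemma and of its converse, due to Brown, see \cite[2.3(iii)]{Le2}. The point is that the modules can be found in $\cO$, and that one of them can be prescribed.

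\begin{proposition}\label{propext}
Let $L\in\cO$ be a large simple module with annihilator $Q$, and let $P\ne Q$ be a prime ideal. Then $P\link Q$ if and only if there is a large simple module $L'\in\cO$ with
$$\ann L'=P\quad\mbox{and}\quad\Ext^1_{\cC}(L,L')\ne0.$$
\end{proposition}
\begin{proof}
Under either condition $\delta(U/P)=D$. So $P$ and $Q$ are incomparable and $\delta(U/(P+Q))<D$.

Suppose first that $L'$ exists, and represent a non-split extension by $M\in\cO$. After passing to a subquotient, $M$ has no non-zero small submodules or quotients. Then $M$ has simple socle $L'$ and simple top $L$, and its other composition factors are small. The submodule $QM$ lies in the radical of $M$, so it is zero or an extension of a small module by $L'$. As $PL'=0$, equation \eqref{eqtensor} shows that $PQM$ is small. Hence $PQM=0$.

If there is no link, then $\delta((P\cap Q)/PQ)<D$ by Lemma \ref{lemGK}. By \eqref{eqtensor} the submodule $(P\cap Q)M$ is small, and hence zero. Thus $Q$ annihilates $PM$. But $PM\ne0$ since $P\not\subseteq Q$, so $PM$ contains $L'$. This gives $Q\subseteq P$, a contradiction.

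Conversely, let $B=(P\cap Q)/A$ be a link, and put $R=U/Q$ and $N=(P/A)\otimes_RL\in\cO$. Consider the exact sequence of $(U,R)$-bimodules
$$0\to B\to P/A\to R\to U/(P+Q)\to0.$$
The modules $\Tor_i^R(U/(P+Q),L)$ are annihilated by $P+Q$, so they are small. We thus obtain an exact sequence in $\cC$,
\begin{equation}\label{eqses}
0\to B\otimes_RL\to N\to L\to0.
\end{equation}

We claim that $\ann(B\otimes_RL)=P$. Suppose that an ideal $K$ annihilates this module. For every map $f:B\to R$ of right $R$-modules we have $f(KB)L=0$, so $f(KB)=0$. A finitely generated torsion-free module over a prime noetherian ring embeds in a free module, see \cite[Chapter 7]{GW}. Hence $KB=0$ and $K\subseteq P$, which proves the claim. So $B\otimes_RL$ is non-zero in $\cC$, and by (G1) all its large composition factors have annihilator $P$.

It remains to show that \eqref{eqses} does not split. If it did, there would be a submodule $N_1\subseteq N$, with $N/N_1$ small, having a large simple quotient annihilated by $P$. Now $PN/PN_1$ is a quotient of $P\otimes_U(N/N_1)$, and $N/PN$ is a quotient of $(P/P(P+Q))\otimes_UL$. Both are small by \eqref{eqtensor}. So $N_1/PN_1$ is small, a contradiction.
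\end{proof}

\begin{corollary}\label{corblock}
\begin{itemize}
\item[\rm(i)] A prime linked in either direction to a primitive ideal is primitive. For primitive ideals, $P\link Q$ if and only if $Q\link P$.
\item[\rm(ii)] The annihilators of the simple objects in a block of $\cC$ lie in one clique.
\end{itemize}
\end{corollary}
\begin{proof}
The Chevalley anti-automorphism reverses links and fixes primitive ideals, so (i) follows from the proposition. Two simple objects in a block are joined by a chain of non-split extensions. In each step the annihilators are equal or linked, which gives (ii).
\end{proof}

\section{The cliques of primitive ideals.}\label{secclique}

In this section $\fg$ is reductive and $\lambda$ is any dominant weight. We use the notation of Subsection~\ref{seccells}.

\begin{dfn}
Two left cells, with Duflo involutions $d$ and $d'$, are {\rm adjacent} if they lie in the same two-sided cell $\bc$ and $h_{d',d,z}\ne0$ for some $z\in\bc$.
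\end{dfn}
\noindent This relation is symmetric by (K1) and reflexive by (K2).

\begin{theorem}\label{thmclique}
The ideals $I_\Gamma$ and $I_{\Gamma'}$ lie in the same clique if and only if there is a sequence of admissible left cells
$$\Gamma=\Gamma_0,\ \Gamma_1,\ \ldots,\ \Gamma_k=\Gamma'$$
in which consecutive terms are adjacent. In particular, the partition into cliques depends only on $(W,S,J)$, and refines the partition into two-sided cells.
\end{theorem}

For the proof, fix an admissible left cell $\Gamma$ with Duflo involution $d$, and set $D=\delta(L_d)$. For $x\in\Gamma$ put
$$N_x=T\theta_dL_x\in\cO_\lambda.$$
By \eqref{eqtensor}, the functors in (K4) do not increase $\delta$. So they descend to exact biadjoint functors on the corresponding summands of $\cC=\cC_D$, and $N_x$ is an object of $\cC$. These modules will take the place of projective covers. For regular integral $\lambda$, modules of this kind play that role in the cell $2$-representations of \cite{MM}.

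\begin{lemma}\label{lemN}
Let $x\in\Gamma$, and let $y\in W$ satisfy $J\subseteq\cR(y)$ and $\delta(L_y)=D$.
\begin{itemize}
\item[\rm(i)] We have $[N_x:L(y\cdot\lambda)]=h_{y,d,x}(1)$.
\item[\rm(ii)] If $y\notin\Gamma$, then $\Hom_{\cC}(N_x,L(y\cdot\lambda))=0=\Ext^1_{\cC}(N_x,L(y\cdot\lambda))$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (i) follows from \eqref{eqmult} and (K4). Since $d$ is an involution, $J$ is contained in its left descent set. So $C_{w_J}C_d$ is a multiple of $C_d$, and
$$\theta_dT'L(y\cdot\lambda)\cong\theta_d\theta_{w_J}L_y$$
is a direct sum of copies of $\theta_dL_y$. If $\theta_dL_y\ne0$, then $y\le_Ld$ by \eqref{eqmult} and (K1), so $y\in\Gamma$ by \eqref{eqcomp}. As $\theta_dT'$ is an exact right adjoint of the exact functor $T\theta_d$, part (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmclique}]
Let $\Gamma'\ne\Gamma$ be admissible with Duflo involution $d'$. By Corollary \ref{corblock}(i) and (K3), it suffices to show that linked ideals have adjacent cells, and that adjacent cells give ideals in one clique.

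Assume that $I_{\Gamma'}\link I_\Gamma$. By Lemma \ref{lemN}(i) and (K2), the object $N_d$ is non-zero in $\cC$. Choose an exact sequence $0\to K\to N_d\to L\to0$ in $\cC$ with $L$ simple. By Lemma \ref{lemN}(ii), $\ann L=I_\Gamma$. Proposition \ref{propext} provides $L'$ with annihilator $I_{\Gamma'}$ and $\Ext^1_{\cC}(L,L')\ne0$. It lies in $\cO_\lambda$, so $L'=L(y\cdot\lambda)$ for some $y\in\Gamma'$. Since $\Ext^1_{\cC}(N_d,L')=0$, we have $\Hom_{\cC}(K,L')\ne0$. Hence $L'$ occurs in $N_d$, that is
$$h_{y,d,d}\ne0.$$
In particular $d\le_Ry$, so $d\sim_Ry$ by \eqref{eqcomp}, and $\Gamma,\Gamma'$ lie in one two-sided cell. By (K2), $C_y$ occurs in $C_yC_{d'}$. By positivity, $C_d$ then occurs in $C_y(C_{d'}C_d)$. So there is a $z$ with $h_{d',d,z}\ne0$ and $h_{y,z,d}\ne0$. This forces $d\le_Lz\le_Ld$, so $z\in\Gamma$ and the cells are adjacent.

Now assume that the cells are adjacent, and take $z$ in their two-sided cell with $h_{d',d,z}\ne0$. Then $z\in\Gamma$ by (K1), and $L(d'\cdot\lambda)$ occurs in $N_z$ by Lemma \ref{lemN}(i). So $N_z$ has a non-zero summand in the block of $\cC$ containing $L(d'\cdot\lambda)$. By Lemma \ref{lemN}(ii), a simple quotient of this summand has annihilator $I_\Gamma$. The result follows from Corollary \ref{corblock}(ii).
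\end{proof}

\section{The links for a regular central character.}\label{seclink}

In this section $\fg$ is reductive and $\lambda=\lambda'$ is regular, but not necessarily integral.

\begin{theorem}\label{thmlink}
For distinct left cells $\Gamma$ and $\Gamma'$, we have $I_\Gamma\link I_{\Gamma'}$ if and only if they lie in the same two-sided cell and $\mu(x,y)\ne0$ for some $x\in\Gamma$ and $y\in\Gamma'$.
\end{theorem}

\begin{corollary}\label{correg}
For a regular central character, two primitive ideals lie in the same clique if and only if their left cells lie in the same two-sided cell.
\end{corollary}
\begin{proof}
The relation $\sim_{LR}$ is generated by $\sim_L$ and $\sim_R$. Any two elements of a right cell are joined, within that cell, by a chain of pairs with $\mu\ne0$.
\end{proof}

\subsection{Extensions in the quotient category.}
By the Kazhdan-Lusztig conjecture, $\dim\Ext^1_{\cO}(L_x,L_y)=\mu(x,y)$. The main step in the proof of Theorem \ref{thmlink} is to show that this formula survives in $\cC$.

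\begin{proposition}\label{propmu}
If $L_x$ and $L_y$ are large and $x\not\sim_Ry$, then $\dim\Ext^1_{\cC}(L_x,L_y)=\mu(x,y)$.
\end{proposition}

We recall the form of Koszul duality that we need, see \cite{So1} and \cite[Sections 1.1 and 2.12]{BGS}. Non-integral blocks are reduced to integral ones by \cite[Theorem 11]{So1}. The block $\cO_\lambda$ is the module category of a basic finite dimensional Koszul algebra $A$. We place the simple modules in degree zero and normalise the grading shift $\langle1\rangle$ so that all $i$-th extensions of $L_x$ by $L_y$ are morphisms $L_x\to L_y[i]\langle i\rangle$.

Let $\cS$ be the additive category of graded Soergel modules for $W$, with indecomposable objects $\overline B_u(i)$. There is a triangulated equivalence
\begin{equation}\label{eqkoszul}
D^b(A\mbox{-gmod})\cong K^b(\cS),\qquad L_x\mapsto\overline B_{x^{-1}w_0},
\end{equation}
under which $\{1\}:=[1]\langle1\rangle$ corresponds to the grading shift $(1)$. For $t\in W$, tensoring on the right with the indecomposable Soergel bimodule $B_t$ is an endofunctor of $\cS$ which commutes with $(1)$. It is biadjoint to tensoring with $B_{t^{-1}}$, and sends $\overline B_u$ to the direct sum of the $\overline B_z$ with graded multiplicities $h_{u,t,z}$.

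\begin{proof}[Proof of Proposition \ref{propmu}]
Let $e\in A$ be the sum of the primitive idempotents of the simple modules which are not small. The part of $\cC$ coming from $\cO_\lambda$ is a Serre subcategory of $eAe$-mod, so we may compute $\Ext^1$ over $eAe$. By \cite[Theorem 3.2]{Mi},
$$\cD:=D^b(eAe\mbox{-gmod})$$
is the Verdier quotient of $D^b(A\mbox{-gmod})$ by the thick subcategory generated by the shifts of small simple modules.

Put $u=x^{-1}w_0$ and $w=y^{-1}w_0$. Then $u\not\sim_Lw$, and by (K3) we have $\ba(u)=\ba(w)=:a$. Under \eqref{eqkoszul}, the small simple modules correspond to the $\overline B_z$ with $\ba(z)>a$. Let $X_z$ be the image of $\overline B_z$ in $\cD$. It is a simple $eAe$-module if $\ba(z)\le a$, and zero otherwise.

Let $t$ be the Duflo involution in the left cell of $u$. By (K1), tensoring with $B_t$ preserves the above thick subcategory. It therefore induces a self-adjoint triangulated functor $\Theta$ on $\cD$, commuting with $\{1\}$ and thus with $\langle1\rangle$. By (K1) and (K2):
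\begin{itemize}
\item[(a)] $X_u\{-a\}$ is a direct summand of $\Theta X_u$;
\item[(b)] $\Theta X_w$ is a direct sum of objects $X_z\{i\}$ with $\ba(z)=a$ and $|i|\le a-1$, because $w\not\sim_Lt$.
\end{itemize}
For $j\in\Z$, property (a) gives
\begin{align*}
\Hom_{\cD}(X_u,X_w[1]\langle j\rangle)&=\Hom_{\cD}(X_u\{-a\},X_w\{1-a\}\langle j-1\rangle)\\
&\subseteq\Hom_{\cD}(\Theta X_u,X_w\{1-a\}\langle j-1\rangle)\\
&\cong\Hom_{\cD}(X_u,\Theta X_w\{1-a\}\langle j-1\rangle).
\end{align*}
By (b), the last space is a direct sum of spaces $\Hom_{\cD}(X_u,X_z[k]\langle k+j-1\rangle)$ with $k\le0$. These vanish for $k<0$, as there are no negative extensions. For $k=0$ they vanish unless $j=1$.

So $\Ext^1_{eAe}(X_u,X_w)$ is concentrated in degree one. Both $A$ and $eAe$ are non-negatively graded and semisimple in degree zero. For such an algebra, the degree one part of $\Ext^1$ between two simple modules is dual to the degree one part of the algebra between the two idempotents. This space is the same for $eAe$ as for $A$, where it has dimension $\mu(x,y)$.
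\end{proof}

\begin{proof}[Proof of Theorem \ref{thmlink}]
Suppose that $x\in\Gamma$ and $y\in\Gamma'$ lie in one two-sided cell and that $\mu(x,y)\ne0$. Take $D=\delta(L_x)=\delta(L_y)$. A non-split extension of $L_y$ by $L_x$ remains non-split in $\cC$, so Proposition \ref{propext} gives the link.

Conversely, assume that the ideals are linked. The two-sided cells agree by Theorem \ref{thmclique}. By Proposition \ref{propext} and its proof, there are $x\in\Gamma$, $y\in\Gamma'$ and a module $M\in\cO_\lambda$ with simple top $L_y$ and simple socle $L_x$, whose other composition factors are small. Since $[M:L_y]=1$, all endomorphisms of $M$ are scalars. Hence $M$ admits a central character.

We now pass to inverses, by the argument used for ordinary extensions in \cite[Lemma 5.2]{CM}. The modules in $\cO_\lambda$ which admit a central character form a category equivalent to a category of Harish-Chandra bimodules with central character $\chi_\lambda$ on both sides. Interchanging the two sides gives a self-equivalence which sends $L_z$ to $L_{z^{-1}}$, see \cite[6.27 and 6.34]{Ja}. It preserves smallness, since $\delta(L_z)=\delta(L_{z^{-1}})$. The image of $M$ thus has simple top $L_{y^{-1}}$, simple socle $L_{x^{-1}}$ and no other large factors. Therefore $\Ext^1_{\cC}(L_{y^{-1}},L_{x^{-1}})\ne0$. As $x^{-1}\not\sim_Ry^{-1}$, Proposition \ref{propmu} gives $\mu(x,y)=\mu(y^{-1},x^{-1})\ne0$.
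\end{proof}

\subsection{Extensions between arbitrary simple modules.}

\begin{corollary}\label{corduflo}
Assume that $I_\Gamma$ and $I_{\Gamma'}$ are incomparable. The following are equivalent.
\begin{itemize}
\item[\rm(i)] There are simple $U$-modules $V,V'$, with annihilators $I_\Gamma,I_{\Gamma'}$, such that $\Ext^1_U(V,V')\ne0$.
\item[\rm(ii)] There are simple modules $L,L'\in\cO$, with annihilators $I_\Gamma,I_{\Gamma'}$, such that $\Ext^1_{\cO}(L,L')\ne0$.
\item[\rm(iii)] We have $\mu(x,y)\ne0$ for some $x\in\Gamma$ and $y\in\Gamma'$.
\end{itemize}
\end{corollary}
\begin{proof}
The implications (iii)$\Rightarrow$(ii)$\Rightarrow$(i) are clear. Assume (i), write $Q=\ann V$ and $P=\ann V'$, and let $M$ be a non-split extension. Then $PQM=0$. Since $P\not\subseteq Q$ we have $PM=M$. Since $Q\not\subseteq P$ it follows that $(P\cap Q)M\supseteq QPM\ne0$, so $(P\cap Q)M=V'$.

Hence $B=(P\cap Q)/\ann M$ has left annihilator $P$. Its right annihilator is $Q$, because $KM=M$ for every ideal $K\not\subseteq Q$. By (G2) and Lemma \ref{lemGK} we find $P\link Q$, and Theorem \ref{thmlink} gives (iii).
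\end{proof}

\section{The cliques for $\fgl(m|n)$.}\label{secA}

In this section $\fg=\fgl(m|n)$, where $n=0$ is allowed. A weight is {\it integral} if its standard coordinates are integers, and a primitive ideal is integral if it annihilates a simple module with integral highest weight. By Proposition \ref{propext}, the clique of an integral primitive ideal consists of integral primitive ideals.

For $M\in\cO$, let $\mathcal V(M)$ be the associated variety of $\ann_{U(\fg_0)}M$. Its dimension is $\delta(M)$, which is twice the Gelfand-Kirillov dimension of $M$. It is the union of the varieties of the composition factors, and is unchanged by tensoring with a non-zero finite dimensional module, see \cite[Chapters 10 and 17]{Ja}. For $P=\ann M$ we put $\mathcal V(P)=\mathcal V(M)$.

Let $L_0(\nu)$ be the simple $\fg_0$-module with highest weight $\nu$. Over $\fg_0$, the module $L(\nu)$ contains $L_0(\nu)$ and is a quotient of $\Lambda(\fg_{-1})\otimes L_0(\nu)$. So $\mathcal V(L(\nu))=\mathcal V(L_0(\nu))$ is the closure of a nilpotent orbit. We also use Letzter's theorem from \cite{Le1}:
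\begin{equation}\label{eqletzter}
\ann L(\nu)=\ann L(\nu')\quad\Leftrightarrow\quad\ann L_0(\nu)=\ann L_0(\nu').
\end{equation}

\begin{theorem}\label{thmA}
Two integral primitive ideals $P,Q$ of $U(\fgl(m|n))$ lie in the same clique if and only if they have the same central character and $\mathcal V(P)=\mathcal V(Q)$. The clique is infinite if and only if the central character is atypical.
\end{theorem}

Fix a nilpotent orbit $\bO$ for $\fg_0$ and set $D=\dim\bO$. Choose a standard parabolic subalgebra $\fp_0\subseteq\fg_0$ with Richardson orbit $\bO$, and let $\fu^-$ be the nilradical of its opposite. Put $\fp=\fp_0\oplus\fg_1$. We write $\cO^{\fp_0}$ and $\cO^\fp$ for the parabolic categories with integral weights. All their objects satisfy $\delta\le D=2\dim\fu^-$. The proof of the theorem requires two lemmata.

\begin{lemma}\label{lemreal}
Every integral primitive ideal $P$ with $\mathcal V(P)=\overline\bO$ is the annihilator of a simple module in $\cO^\fp$.
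\end{lemma}
\begin{proof}
By \eqref{eqletzter} it suffices to prove this for $\fg_0$. By translation to the wall we may assume that the central character is regular. Let $I\subseteq S$ correspond to $\fp_0$, with longest element $w_I$. Then $L_x\in\cO^{\fp_0}$ if and only if $x$ has no left descent in $I$. The module $L_{w_Iw_0}$ is a parabolic Verma module, so its variety is $\overline\bO$.

In type $A$ the variety determines the two-sided cell, and each right cell meets each left cell in the same two-sided cell. So the left cell of $P$ contains some $x\sim_Rw_Iw_0$. This $x$ has the same left descents as $w_Iw_0$.
\end{proof}

\begin{lemma}\label{lemblock}
The large simple modules in a block of $\cO^\fp$ lie in one block of $\cC_D$.
\end{lemma}
\begin{proof}
Let $M_0\in\cO^{\fp_0}$ be the parabolic Verma module of highest weight $0$, which is projective. By \cite[Theorem 10.1]{St}, see also \cite[Section 2.3]{MS}, it is the kernel of a map between projective-injective modules. Tensoring with a finite dimensional module $E$, and the functor $\Ind=U\otimes_{U(\fg_0)}-$, are exact and preserve both projectives and injectives. For $\Ind$ this holds because it is isomorphic to coinduction, see \cite{BF}. Hence each $Y=\Ind(E\otimes M_0)$ fits into an exact sequence
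\begin{equation}\label{eqcopres}
0\to Y\to I^0\to I^1
\end{equation}
with $I^0,I^1$ projective-injective in $\cO^\fp$. Every indecomposable projective in $\cO^\fp$ is a summand of some $Y$. As $Y$ is free over $U(\fu^-)$, all simple submodules of projectives are large.

Say that a projective module has {\it type} $\mathbf b$, for a block $\mathbf b$ of $\cC_D$, if all its large composition factors lie in $\mathbf b$. There are no non-zero maps between projectives of different types, since the image would contain a large simple module. An indecomposable projective-injective module has a simple large socle. It is thus indecomposable in $\cC_D$, and has a type. Consequently the map $I^0\to I^1$ in \eqref{eqcopres}, and with it $Y$, decomposes according to types. So every indecomposable projective has a type, and the type is constant on each block of $\cO^\fp$. Now apply this to the projective covers of the large simple modules.
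\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Assume that $P\link Q$. In the proof of Proposition \ref{propext}, the module $L'$ is a $\fg_0$-subquotient of $E\otimes L$ for a finite dimensional $E$. So $\mathcal V(P)\subseteq\mathcal V(Q)$, and equality follows by symmetry. Linked primes also have the same central character.

Conversely, let $P,Q$ have the same central character and variety $\overline\bO$. By Lemma \ref{lemreal} they are the annihilators of large simple modules in $\cO^\fp$. Simple modules in $\cO^\fp$ with the same central character lie in the same block. This is due to Brundan \cite{Bru} for $n=0$, and to Brundan, Losev and Webster \cite[Theorem 2.22 and Section 3]{BLW} in general. Lemma \ref{lemblock} and Corollary \ref{corblock}(ii) show that $P$ and $Q$ lie in one clique.

A typical central character belongs to only finitely many highest weights, so its cliques are finite. Now let $P=\ann L(\nu)$ be atypical, with $L(\nu)\in\cO^\fp$ large. Label weights by their $\rho$-shifted coordinates in $\Z^{m|n}$, with the usual signs, so that atypicality means that some label occurs on both sides. Replace one such pair of labels by a large integer $N$, and reorder the labels within the blocks of the Levi factor. This gives a $\fp_0$-dominant weight $\nu_N$ with the same central character for $\fg$ as $\nu$.

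The parabolic Verma module for $\fg_0$ with highest weight $\nu_N$ has a simple submodule $L_0(\nu'_N)$, with variety $\overline\bO$ and with $\nu'_N$ in the Weyl group orbit of $\nu_N$. By the first part, $\ann L(\nu'_N)$ lies in the clique of $P$. These ideals are distinct for distinct large $N$, by \eqref{eqletzter}.
\end{proof}

\begin{corollary}\label{corA}
Let $\fg$ be a reductive Lie algebra and $\lambda$ a dominant weight whose integral Weyl group is a product of symmetric groups. Then $I_\Gamma$ and $I_{\Gamma'}$ lie in the same clique if and only if $\Gamma$ and $\Gamma'$ lie in the same two-sided cell. This applies to every central character of $\fsl(m)$.
\end{corollary}
\begin{proof}
By Theorem \ref{thmclique} we must show that the admissible left cells in a two-sided cell are connected under adjacency. For $W=S_m$, any $J$ is realised by an integral weight of $\fgl(m)$, so this follows from Theorems \ref{thmA} and \ref{thmclique}. For a product of groups, cells and adjacency are determined factor by factor. The claim follows since adjacency is reflexive.
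\end{proof}

\section{Prime ideals which are not primitive.}\label{secprime}

In this section we complete the classification for a reductive Lie algebra $\fg$. Every clique is contained in
$$\Spec_\fq U=\{P\in\Spec U\,|\,P\cap Z=\fq\}$$
for some prime $\fq$ of $Z$. Let $F$ be the field of fractions of $Z/\fq$ and $K$ an algebraic closure of $F$. The map $Z\to K$ extends to a central character $\chi$ of $U(\fg_K)=U\otimes_\C K$. Let $\mathcal X_\chi$ be the set of primes of $U(\fg_K)$ which contain $\ker\chi$. They are all primitive, see \cite[8.5.8]{Di}. Since $K$ is isomorphic to $\C$ as a field, the previous sections apply to $\mathcal X_\chi$.

Consider the noetherian rings
$$R=(U/\fq U)\otimes_{Z/\fq}F\quad\mbox{and}\quad R_K=R\otimes_FK=U(\fg_K)/(\ker\chi).$$
Their spectra are $\Spec_\fq U$ and $\mathcal X_\chi$. By \cite[3.4.2]{Di}, contraction gives a surjection
$$\pi:\mathcal X_\chi\to\Spec_\fq U,$$
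whose fibres are the orbits of $\mathrm{Gal}(K/F)$. Moreover, for a prime $P$ of $R$, the ideal $P_K=P\otimes_FK$ is the intersection of the finitely many primes in $\pi^{-1}(P)$. An explicit parametrisation of $\Spec_\fq U$ is given in \cite{So2}.

\begin{theorem}\label{thmprime}
For distinct $P,Q\in\Spec_\fq U$, we have $P\link Q$ if and only if $P'\link Q'$ for some $P'\in\pi^{-1}(P)$ and $Q'\in\pi^{-1}(Q)$. The cliques in $\Spec_\fq U$ are the images under $\pi$ of the cliques in $\mathcal X_\chi$ given by Theorem \ref{thmclique}.
\end{theorem}
\begin{proof}
First we show that it makes no difference whether links between distinct primes are taken in $U$ or in $R$. Let $(P\cap Q)/A$ be a link in $U$ and take $z\in\fq$. Then $zP=Pz\subseteq A$. Since $P\not\subseteq Q$, the ideal $P$ contains an element which is regular modulo $Q$, so $z\in A$. Thus $P\link Q$ in $U$ if and only if this holds in $U/\fq U$. The non-zero elements of $Z/\fq$ are central and regular modulo $P$ and $Q$, so links in $U/\fq U$ and in $R$ correspond under extension and contraction. The first argument also allows us to replace $U(\fg_K)$ by $R_K$.

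The rings $R$ and $R_K$ are factors of enveloping algebras over $F$ and $K$, so Lemma \ref{lemGK} applies to them. Extension of scalars preserves $\delta$. Let $P_i$ and $Q_j$ run over $\pi^{-1}(P)$ and $\pi^{-1}(Q)$. As the $P_i$ are conjugate, $\delta(R_K/P_i)=\delta(R/P)$, and likewise for $Q$. So we may assume that $\delta(R/P)=\delta(R/Q)=D$. We have
$$\big((P\cap Q)/PQ\big)\otimes_FK\cong\Tor_1^{R_K}(R_K/P_K,R_K/Q_K).$$
The embeddings $R_K/P_K\to\bigoplus_iR_K/P_i$ and $R_K/Q_K\to\bigoplus_jR_K/Q_j$ have cokernels with $\delta<D$. A Tor group of two finite bimodules is finite, and by (G2) it has $\delta<D$ if one of the two arguments has. Hence the above bimodule has $\delta=D$ if and only if this holds for one of the bimodules
$$\Tor_1^{R_K}(R_K/P_i,R_K/Q_j)\cong(P_i\cap Q_j)/P_iQ_j.$$
This proves the first statement.

The Galois group acts on $R_K$ by ring automorphisms, so it preserves links, and it is transitive on the fibres of $\pi$. A chain of links in $\Spec_\fq U$ can therefore be lifted, starting from any preimage of its first term. This gives the second statement.
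\end{proof}

\section{Low-dimensional cases.}\label{secex}

In both examples below, a two-sided cell contains three left cells $\Gamma_1,\Gamma_2,\Gamma_3$. For a regular central character, the links between distinct ideals are
\begin{equation}\label{eqpath}
I_{\Gamma_1}\ \leftrightsquigarrow\ I_{\Gamma_2}\ \leftrightsquigarrow\ I_{\Gamma_3}.
\end{equation}
We then move to a wall on which $\Gamma_2$ is not admissible. In the first example the two remaining ideals become linked, and in the second they do not.

\subsection{A new link for $\fsl(4)$.}
Let $W=S_4$, with simple reflections $s_1,s_2,s_3$. Consider the two-sided cell with left cells
$$\Gamma_1=w_0\{s_1,s_2s_1,s_3s_2s_1\},\quad\Gamma_2=w_0\{s_2,s_1s_2,s_3s_2\},\quad\Gamma_3=w_0\{s_3,s_2s_3,s_1s_2s_3\}.$$
We have $\cR(\Gamma_i)=S\setminus\{s_i\}$. No element of $\Gamma_1$ is comparable in the Bruhat order to an element of $\Gamma_3$ whose length has the opposite parity. So $\mu$ vanishes on $\Gamma_1\times\Gamma_3$, and Theorem \ref{thmlink} gives \eqref{eqpath}.

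For $J=\{s_2\}$ the admissible cells are $\Gamma_1$ and $\Gamma_3$. By Corollary \ref{corA} their ideals form a clique, so they are linked. Hence Theorem \ref{thmlink} does not extend to singular central characters.

\subsection{A cell which splits in types $B_3$ and $C_3$.}
Let $W$ have simple reflections $r,s,t$, where $rs$, $st$ and $rt$ have orders $4$, $3$ and $2$. The elements with $\ba=2$ form a two-sided cell $\bc$ with nine elements. Its left cells are the columns of the following table.
$$\begin{array}{c|ccc}
&\Gamma_1&\Gamma_2&\Gamma_3\\ \hline
&rt&rts&rtsr\\
&srt&srts&srtsr\\
&rsrt&rsrts&rsrtsr\\ \hline
\cR&\{r,t\}&\{s\}&\{r\}
\end{array}$$
The Duflo involutions are the diagonal entries. Put $d=rsrtsr$. Since $td>d$, we have
$$C_tC_d=C_{td}+\sum_{z<d,\ tz<z}\mu(z,d)C_z.$$
The element $td$ has length $7$, so it is not in $\bc$. By (K1), any $z\in\bc$ which occurs in the sum lies in $\Gamma_3$. The only element of $\Gamma_3$ with left descent $t$ is $rtsr$, and $\mu(rtsr,d)=0$ by parity. So $C_tC_d$ lies in the ideal spanned by the two-sided cells strictly below $\bc$. The same then holds for $C_{rt}C_d=C_rC_tC_d$. Thus $\Gamma_1$ and $\Gamma_3$ are not adjacent. In particular their ideals are not linked, and Corollary \ref{correg} gives \eqref{eqpath}. Taking $J=\{r\}$ in Theorem \ref{thmclique} proves the following.

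\begin{proposition}
Let $\fg$ be $\mathfrak{so}(7)$ or $\mathfrak{sp}(6)$, and let $\lambda$ be an integral dominant weight with stabiliser $\{1,r\}$. Then $\ann L(rt\cdot\lambda)$ and $\ann L(rtsr\cdot\lambda)$ are distinct primitive ideals with the same central character and the same two-sided cell, and each of them forms a clique by itself.
\end{proposition}

\end{document}
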